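\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\calD}{\mathcal D}
\newcommand{\calK}{\mathcal K}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Haken and non-Haken Heegaard splittings of every type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which combinations of Heegaard genus, Heegaard distance, Casson invariant and least genus of an incompressible surface occur for hyperbolic integer homology spheres, including the non-Haken ones. Apart from the obvious constraints, the only ones come from theorems of Hartshorn and Casson--Gordon.

The Haken examples can also be made to share their finite type invariants, up to any given degree, with any closed oriented $3$--manifold of smaller Heegaard genus.
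\end{abstract}

\maketitle

\section{Introduction}

A Heegaard splitting of a closed oriented $3$--manifold $M$ determines two disc sets in the curve graph of the Heegaard surface. The distance $n$ between them, introduced by Hempel \cite{Hempel}, constrains the incompressible surfaces of $M$. Write $h(M)$ for the least genus of an incompressible surface in $M$, with $h(M)=\infty$ if there is none. Hartshorn \cite{Hartshorn} showed that $n\leq 2h(M)$, and Casson--Gordon \cite{CG} showed that $h(M)$ is finite when $n=1$.

(Closed incompressible surfaces are embedded, connected, orientable and of positive genus. Thus an irreducible $M$ is Haken exactly when $h(M)<\infty$.)

In the other direction, Sisto \cite{Sisto} constructed, for all $g,n\geq3$, Haken hyperbolic homology spheres with any given Casson invariant and a splitting of genus $g$ and distance $n$. We extend this to the whole possible range of $g$ and $n$, we make $g$ the Heegaard genus, and we prescribe $h(M)$ as well.

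Let $g,n$ be integers and let $h$ be an integer or $\infty$. Call $(g,n,h)$ \emph{admissible} if either
\[
g,n,h\geq2\ \text{ and }\ n\leq 2h,\qquad\text{or}\qquad n=1\ \text{ and }\ 2\leq h\leq g-2 .
\]

\begin{thm}\label{thm:main}
Let $k$ be any integer. The triple $(g,n,h)$ is admissible if and only if there is a closed oriented $3$--manifold $M$ such that:
\begin{itemize}
\item $M$ is a hyperbolic integer homology sphere,
\item $M$ has Heegaard genus $g$,
\item some genus $g$ splitting of $M$ has distance $n$,
\item $h(M)=h$,
\item the Casson invariant of $M$ is $k$.
\end{itemize}
\end{thm}

In particular, for all $g,n\geq2$ and all $k$ there are non-Haken examples, and there are Haken examples with a surface of the least genus that hyperbolicity and Hartshorn's bound allow.

The construction is not tied to homology spheres. Say that a splitting of $M$ has \emph{type} $(g,n,h)$ if it has genus $g$ and distance $n$, and $M$ is hyperbolic of Heegaard genus $g$ with $h(M)=h$. Call a normal subgroup of the mapping class group \emph{ample} if it meets $\langle\tau_x,\tau_y\rangle$ nontrivially whenever $\tau_x,\tau_y$ are the Dehn twists around two intersecting separating curves. The groups $\langle\tau_x,\tau_y\rangle$ are free of rank two. Hence the terms of the derived and lower central series of the Torelli group are ample, as are the terms of the Johnson filtration, normal subgroups of finite index, and finite intersections of ample subgroups.

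\begin{thm}\label{thm:ample}
Let $(V,W)$ be a stabilised genus $g$ splitting of a closed oriented $3$--manifold, let $\Gamma$ be ample, and let $(g,n,h)$ be admissible with $h<\infty$. Then there is $\psi\in\Gamma$ such that $(V,\psi W)$ has type $(g,n,h)$. The same holds for $h=\infty$ if $(V,W)$ is the standard splitting of $S^3$ and $(g,n)\neq(2,2)$.
\end{thm}

Take for $\Gamma$ the $m$--th term of the lower central series of the Torelli group. Then, given any $M_0$, every admissible type with $h<\infty$ and with $g$ larger than the Heegaard genus of $M_0$ occurs in the $Y_m$--equivalence class of $M_0$. Manifolds in this class have the same finite type invariants of degree less than $m$, see \cite{Massuyeau}. Some restriction is needed for $h=\infty$, since an irreducible manifold with positive first Betti number is Haken.

Besides \cite{Sisto}, the closest earlier results are the following. Splittings of prescribed genus and distance were built in \cite{IJK,QZG}, and hyperbolic homology spheres with prescribed genus and Casson invariant in \cite{LMW}. Johnson \cite{Johnson} proved that Hartshorn's bound is sharp. Agol \cite{Agol} found non-Haken manifolds of large Heegaard genus, and Li \cite{Li} found non-Haken manifolds of each genus with arbitrarily large distance, without prescribing the exact distance or the homology. Hyperbolic manifolds with large distance in a given $Y_m$--class appear in \cite{BD}.

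From \cite{Sisto} we take the idea of using large subsurface projections along a path both to compute the distance and to build a surface out of horizontal pieces and vertical annuli. Related surfaces appear in \cite{EM,Johnson}. Our horizontal pieces are single pairs of pants, and we prove a matching lower bound on $h(M)$ that holds even when the distance is small (Theorem \ref{thm:lower}). For the non-Haken examples we use Hatcher's theorem on boundary slopes, as in \cite{Agol,Li}, but we replace the classification of surfaces in a link complement by a short argument about actions on trees (Lemma \ref{lem:blocking}).

\section{Chains of subsurfaces}

\subsection{Background and conventions}
Throughout, $\Sigma$ is the closed oriented surface of genus $g\geq2$. Curves are essential, simple and closed. They are considered up to isotopy and put in minimal position. Multicurves may be empty, and $N(\cdot)$ denotes a regular neighbourhood. A \emph{meridian} of a handlebody $H$ is a curve in $\partial H$ that bounds a disc in $H$, and $\calD(H)$ is the set of meridians.

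A \emph{domain} is a compact connected proper subsurface $U$ with essential boundary, other than an annulus or a pair of pants. A multicurve \emph{misses} a subsurface if it can be isotoped off it, and \emph{cuts} it otherwise. Two domains \emph{overlap} if the boundary of each cuts the other.

The graph $\AC(U)$ has as vertices the essential arcs and non-peripheral curves of $U$, and its edges record disjointness. If $f$ is pseudo-Anosov on $U$, then $d(v,f^jv)\to\infty$ for each vertex $v$ \cite{MM}. A multicurve $x$ that cuts $U$ determines the set $\pi_U(x)$ of vertices represented by components of $x\cap U$. We let $d_U(x,y)$ be the diameter of $\pi_U(x)\cup\pi_U(y)$, which is at most $1$ when $x,y$ are disjoint. A set of curves is \emph{bounded in $U$} if all its elements cut $U$ and their projections form a bounded set.

Fix $C$ so that vertices of $\AC(U)$ that intersect at most twice are within distance $C-2$, for every $U$. Then
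\begin{equation}\label{eq:three}
\begin{gathered}
\text{if $d_U(x,y)>C$, each element of $\pi_U(x)$ meets}\\
\text{each element of $\pi_U(y)$ at least three times.}
\end{gathered}
\end{equation}
The next lemma is Behrstock's inequality \cite{Behrstock}, with Leininger's proof.

\begin{lemma}\label{lem:behrstock}
Suppose that $U,U'$ overlap, $x$ cuts $U$ and $d_U(x,\partial U')>C$. Then $x$ cuts $U'$ and $d_{U'}(x,\partial U)\leq2$.
\end{lemma}

\begin{proof}
Some component of $x\cap U$ crosses $\partial U'$ three times. It therefore contains an arc of $x\cap U'$ disjoint from $\partial U$.
\end{proof}

\subsection{Definition of chains}
Chains play the role that steady paths play in \cite{Sisto}. Given $r\geq2$, set
\[
L=3r+6g,\qquad K=L+C+10 .
\]

\begin{defn}
Let $\calD_0,\calD_1$ be sets of curves. A \emph{chain} from $\calD_0$ to $\calD_1$ is a sequence of domains $U_1,\dots,U_r$, with boundaries $u_1,\dots,u_r$, such that
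\begin{enumerate}
\item consecutive domains overlap,
\item every $u_0\in\calD_0$ cuts $U_1$ and every $u_{r+1}\in\calD_1$ cuts $U_r$,
\item $d_{U_i}(u_{i-1},u_{i+1})\geq K$ for $1\leq i\leq r$ and all $u_0\in\calD_0$, $u_{r+1}\in\calD_1$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:order}
Consider a chain as above, and let $u_0\in\calD_0$, $u_{r+1}\in\calD_1$.
\begin{enumerate}
\item Both $u_0$ and $u_{r+1}$ cut every $U_i$, and $d_{U_i}(u_0,u_{r+1})\geq K-4$.
\item Let $u_0=x_0,x_1,\dots,x_\ell=u_{r+1}$ be multicurves, consecutive ones being disjoint, that involve at most $L$ distinct curves in total. Then there are $0<t_1\leq\dots\leq t_r<\ell$ such that $x_{t_i}$ misses $U_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that $u_0$ cuts $U_i$ and $d_{U_i}(u_0,u_{i-1})\leq2$. This is clear for $i=1$. If it holds for $i<r$, then $d_{U_i}(u_0,u_{i+1})\geq K-2>C$, and Lemma \ref{lem:behrstock} gives it for $i+1$. The claim and its analogue for $u_{r+1}$ prove (1).

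Suppose that $x_0,\dots,x_t$ all cut $U_i$. Choosing from each a component that cuts $U_i$ and erasing loops from the resulting path, we see that $d_{U_i}(x_0,x_t)\leq L$. By (1), there is therefore a first index $t_i$ such that $x_{t_i}$ misses $U_i$, and $0<t_i<\ell$. For $i<r$ and $t<t_i$ we get $d_{U_i}(x_t,u_{i+1})\geq K-2-L>C$, so $x_t$ cuts $U_{i+1}$. Hence $t_i\leq t_{i+1}$.
\end{proof}

A family of mapping classes supported in a domain $Z$ is \emph{bounded} if the images of a vertex of $\AC(Z)$ under its elements form a bounded set.

\begin{lemma}\label{lem:build}
Let $Z_1,\dots,Z_r$ be domains, consecutive ones overlapping. Let $\calD_0$ be bounded in $Z_1$ and $\calD_1$ be bounded in $Z_r$. For each $i$ suppose that either
\begin{itemize}
\item $\nu_i=\rho_if_i^j$, where $f_i$ is supported in $Z_i$ and pseudo-Anosov there, and $\rho_i$ belongs to a fixed bounded family supported in $Z_i$, or
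\item $\nu_i=1$, $1<i<r$ and $d_{Z_i}(\partial Z_{i-1},\partial Z_{i+1})\geq K$.
\end{itemize}
Let $\psi_i=\nu_1\cdots\nu_i$. If $j$ is large enough then, for all choices of the $\rho_i$, the domains $\psi_i(Z_i)$ form a chain from $\calD_0$ to $\psi_r(\calD_1)$.
\end{lemma}

\begin{proof}
Set $\psi_0=1$. We have $\psi_i(Z_i)=\psi_{i-1}(Z_i)$, which gives the first two conditions. Applying $\psi_{i-1}^{-1}$ turns the third into $d_{Z_i}(\partial Z_{i-1},\nu_i\partial Z_{i+1})\geq K$, where $\partial Z_0$ and $\partial Z_{r+1}$ stand for arbitrary elements of $\calD_0$ and $\calD_1$. This holds for large $j$ by the boundedness assumptions.
\end{proof}

\subsection{Projections of disc sets}
We use the following result of Masur--Schleimer \cite[Theorem 1.1]{MS}. Suppose that a domain $Z$ in the boundary of a handlebody $H$ contains a meridian and is cut by every meridian. Then either $\calD(H)$ is bounded in $Z$, or two meridians contained in $Z$ fill $Z$.

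For a non-separating meridian $m$ of $H$, let $H_m$ be the handlebody obtained by cutting $H$ along a disc bounded by $m$.

\begin{lemma}\label{lem:discs}
Let $H$ be a handlebody of genus at least $2$, let $R\subset\partial H$ be a domain, and let $m\subset R$ be a meridian that does not separate $R$. Suppose that no meridian of $H_m$ is disjoint from $\partial R$. Then:
\begin{enumerate}
\item any meridian in $R$ is $m$ or bounds a one-holed torus containing $m$,
\item every meridian cuts $R$,
\item $\calD(H)$ is bounded in each domain $Z\subseteq R$ that contains a meridian and is cut by every meridian. In particular it is bounded in $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be a disc bounded by $m$, and let $E^\pm\subset\partial H_m$ be its two copies.

(1) Suppose that a meridian $d\subset R$ intersects $m$. Take a disc bounded by $d$ that meets $E$ in arcs. An outermost subdisc lies in $H_m$, and its boundary consists of an arc $\delta\subset d$ and an arc in, say, $E^+$. This loop avoids $\partial R$, so it is inessential in $\partial H_m$. Hence $\delta$ and an arc of $\partial E^+$ bound a disc $\Delta\subset\partial H_m$ with interior disjoint from $E^+$. By minimal position, $\Delta$ contains $E^-$. An arc of $d-m$ that starts on $\partial E^-$ stays in the annulus $\Delta-E^-$. It cannot return to $\partial E^-$ without forming a bigon, so it ends on $\partial E^+$. Counting $\delta$ as well, there are more endpoints on $\partial E^+$ than on $\partial E^-$, which is absurd.

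So $d$ is disjoint from $m$, and it bounds a disc in $H_m$. As it avoids $\partial R$, it bounds a disc in $\partial H_m$, which contains one or both of $E^\pm$. These are the two cases in (1).

(2) A meridian that misses $R$ likewise bounds a disc in $\partial H_m$ containing $E^+$ or $E^-$. Since $R-m$ is connected, this disc contains $\partial R$. Then any meridian of $H_m$ can be isotoped off $\partial R$, a contradiction.

(3) By (1), all meridians in $Z$ are disjoint from $m$, which cuts $Z$. So no two of them fill $Z$.
\end{proof}

\section{Splittings that admit a chain}

\subsection{Heegaard splittings}
We view a splitting as a pair $(V,W)$ of handlebodies with boundary $\Sigma$, and we orient $M=V\cup W$ using $V$. For a mapping class $\psi$, we write $\psi W$ for $W$ reglued by $\psi$, so that $\calD(\psi W)=\psi(\calD(W))$.

By Haken's lemma, $M$ is irreducible if the distance is positive. Conversely, a minimal genus splitting of an irreducible manifold has positive distance, since otherwise one could split off an $S^3$ summand of positive genus.

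\begin{lemma}\label{lem:necessary}
If there is a splitting of type $(g,n,h)$, then $(g,n,h)$ is admissible.
\end{lemma}

\begin{proof}
Hyperbolicity gives $g,h\geq2$ and $n\geq1$, and $n\leq2h$ by \cite{Hartshorn}. Let $n=1$. By \cite[Theorem 3.1]{CG} and its proof, compressing $\Sigma$ along suitable disjoint non-empty systems of discs in $V$ and $W$ yields a surface with an incompressible component. If that component had genus at least $g-1$, the boundaries of all the discs would lie in a one-holed torus. The boundary of that torus would be a meridian of both $V$ and $W$, giving $n=0$. So $h\leq g-2$.
\end{proof}

\begin{lemma}\label{lem:hyperbolic}
Let $M$ be irreducible with $h(M)\geq2$. If $M$ has Heegaard genus at least $3$, or a splitting of distance at least $3$, or a separating incompressible surface, then $M$ is hyperbolic.
\end{lemma}

\begin{proof}
Otherwise, by geometrisation, $M$ is Seifert fibred over $S^2$ with at most three singular fibres. Then its Heegaard genus is at most $2$, and its splittings have distance at most $2$ \cite{Hempel}. Its incompressible surfaces are horizontal, hence non-separating.
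\end{proof}

\subsection{Lower bounds}
A curve is \emph{primitive} in a handlebody if it represents an element of a free basis of the fundamental group.

\begin{thm}\label{thm:lower}
Let $U_1,\dots,U_r$ be a chain from $\calD(V)$ to $\calD(W)$, and let $M=V\cup W$. For $1\leq i<r$, let $P_i$ be the set of curves that miss both $U_i$ and $U_{i+1}$.
\begin{enumerate}
\item The distance of $(V,W)$ is at least $2+\#\{i: P_i=\emptyset\}$. In particular, $M$ is irreducible.
\item If each $P_i$ is empty or consists of one curve that is primitive in $V$ or in $W$, then $h(M)\geq(r+1)/2$.
\item If $g\geq3$ and some $U_i$ has genus $g-1$, then $M$ has Heegaard genus $g$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) We may assume that the distance is at most $r$. Apply Lemma \ref{lem:order} to a geodesic between the disc sets, and note that $t_i<t_{i+1}$ when $P_i=\emptyset$.

(2) Let $Q$ be an incompressible surface. We may assume that its genus is at most $r$.

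\emph{A sequence of multicurves.} Identify the complement of spines of $V$ and $W$ with $\Sigma\times(0,1)$, and put $Q$ in general position with respect to the spines and the height function. Since $Q$ does not lie in a handlebody, it meets both spines. For each interval of regular levels, record the multicurve formed by the classes of the level curves of $Q$ that are essential in $\Sigma$. Consecutive multicurves are disjoint, as $Q$ is two-sided. The first contains a meridian of $V$ and the last contains a meridian of $W$. By (1), we can choose a run $x_0,\dots,x_\ell$ of consecutive ones, with $\ell\geq2$, such that $x_0$ contains a meridian of $V$, $x_\ell$ contains a meridian of $W$, and the others contain no meridian of either. Replace $x_0$ and $x_\ell$ by these two meridians.

Let $J$ be a closed interval, with regular endpoints, whose regular levels give $x_1,\dots,x_{\ell-1}$. At these levels, a level curve is essential in $\Sigma$ if and only if it is essential in $Q$. Indeed, curves that are trivial in $\Sigma$ are trivial in $Q$ by incompressibility. If some curve were essential in $\Sigma$ and bounded a disc in $Q$, then one that is innermost in $Q$ among such curves at its level would be null-homotopic in $V$ or $W$, and so would be a meridian.

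\emph{Counting curves.} Consider two essential level curves in $\Sigma\times J$, not both in $\Sigma\times\partial J$. Suppose that they cobound an annulus in $Q$ whose interior contains no essential curve of $Q\cap(\Sigma\times\partial J)$. Remove from the annulus the discs bounded by the inessential curves of $Q\cap(\Sigma\times\partial J)$. What remains lies in $\Sigma\times J$, and its new boundary components are null-homotopic there. So the two curves are isotopic in $\Sigma$.

The essential level curves fall into at most $3r$ parallelism classes in $Q$. By the previous paragraph, each class either gives a single curve of $\Sigma$, or gives only curves that occur in $x_1$ or $x_{\ell-1}$. So $x_0,\dots,x_\ell$ involve at most $3r+2(3g-3)+2\leq L$ curves.

\emph{Euler characteristic.} By Lemma \ref{lem:order} there are regular levels $s_1<\dots<s_r$ in $J$ such that the essential curves at level $s_i$ miss $U_i$. Remove the inessential curves at these $r$ levels by the usual innermost disc isotopies. The levels now cut $Q$ into pieces of non-positive Euler characteristic. It suffices to show that $Q_i=Q\cap(\Sigma\times[s_i,s_{i+1}])$ has $\chi(Q_i)<0$ for each $i$, since then $-\chi(Q)\geq r-1$.

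If not, some $Q_i$ is a possibly empty union of annuli. An annulus with both ends on one level can be homotoped, relative to its boundary, into that level. An annulus joining the two levels has its core in $P_i$, and can be homotoped to meet the middle level only in that curve. If $P_i=\emptyset$, it follows that $Q$ is homotopic into $V$ or $W$. If $P_i=\{c\}$, then $\pi_1Q\to\pi_1M$ factors through the pushout $\pi_1V*_{\langle c\rangle}\pi_1W$, which is free because $c$ is primitive on one side. In both cases $\pi_1Q$ embeds in a free group, a contradiction.

(3) Johnson--Minsky--Moriah \cite[Theorem 1.1]{JMM} prove the following. If $\Sigma'$ is a Heegaard surface of $M$ of genus $g'$, and the projections of the two disc sets to $\AC(U)$ are more than $2g'+2$ apart, then $\Sigma'$ can be isotoped to contain $U$.

Suppose that $M$ has a Heegaard surface $\Sigma'$ of genus less than $g$. After stabilising, its genus is $g-1$. By Lemma \ref{lem:order} we may assume that $\Sigma'$ contains the domain $U_i$ of genus $g-1$. As $\chi(U_i)<\chi(\Sigma')$, some component of $\Sigma'-U_i$ is a disc. It induces the same framing on its boundary as $\Sigma$ does, so it can be made transverse to $\Sigma$ keeping its boundary fixed. The no nesting lemma \cite[Lemma 2.2]{SchLocal} says that, in a splitting of distance at least $2$, the boundary of such a disc is a meridian of $V$ or $W$. But this curve misses $U_i$, contradicting Lemma \ref{lem:order}.
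\end{proof}

\section{Construction of Haken manifolds}\label{sec:haken}

\subsection{Mapping classes in ample subgroups}
Fix an ample subgroup $\Gamma$. If $X\subset\Sigma$ has connected boundary, $\widehat X$ denotes $X$ capped off with a disc.

\begin{lemma}\label{lem:ample}
\begin{enumerate}
\item If a domain $Z$ contains a non-peripheral curve that separates $\Sigma$, then some $f\in\Gamma$ is supported in $Z$ and pseudo-Anosov there.
\item Let $X\subset\Sigma$ have connected boundary and genus at least $2$, and let $\calD$ be a finite union of disc sets of handlebodies bounded by $\widehat X$. Then there are $\nu\in\Gamma$ supported in $X$ for which $\calD$ and $\nu(\calD)$ are arbitrarily far apart in the curve graph of $\widehat X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose curves $x,y\subset Z$ that separate $\Sigma$, fill $Z$ and meet more than twice. The nontrivial normal subgroup $\Gamma\cap\langle\tau_x,\tau_y\rangle$ of the free group $\langle\tau_x,\tau_y\rangle$ contains a nontrivial element $f$ of the commutator subgroup. Since $f$ is not conjugate to a power of $\tau_x$ or $\tau_y$, it is pseudo-Anosov on $Z$ by Thurston's construction \cite{Thurston}.

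(2) We follow the argument of Kobayashi and Hempel \cite{Hempel}. As in (1), some $f\in\Gamma$ supported in $X$ is pseudo-Anosov on $\widehat X$. The closure $\overline\calD$ is nowhere dense in $\mathcal{PML}(\widehat X)$ \cite{Masur}. After conjugating $f$ by a map supported in $X$, both fixed points of $f$ lie outside $\overline\calD$. Then $f^j(\overline\calD)$ converges to the attracting lamination $\lambda$. Suppose that, for infinitely many $j$, there are paths of a fixed length from $f^j(\calD)$ to $\calD$. Pass to a limit in $\mathcal{PML}$. Consecutive limits have zero intersection number, and $\lambda$ is filling and uniquely ergodic, so all limits equal $\lambda$. Hence $\lambda\in\overline\calD$, a contradiction.
\end{proof}

For the rest of the section fix a stabilised splitting $(V,W)$. Thus there is a one-holed torus $T\subset\Sigma$ containing meridians $m$ of $V$ and $m'$ of $W$ that meet once. Let $Y$ be the complementary subsurface. The curve $s=\partial T$ is a meridian of both handlebodies, and we identify $\partial V_m$ and $\partial W_{m'}$ with $\widehat Y$. Let $c\subset T$ be a curve that meets each of $m,m'$ once, so that $c$ is primitive in $V$ and in $W$.

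\subsection{Constructing the chain}\label{subsec:chain}
Let $2\leq h<\infty$ and $2\leq n\leq2h$, and set $r=2h-1$. Choose non-separating arcs $\alpha,\alpha'$ in $Y$ such that
\begin{itemize}
\item[(a)] each closes up to a curve in $\widehat Y$ that meets every meridian of $V_m$ and of $W_{m'}$ at least twice,
\item[(b)] their distance in $\AC(Y)$ is at least $K+2$.
\end{itemize}
For $g=2$ this is possible because the arcs that fail (a) form a bounded set. For $g\geq3$, Lemma \ref{lem:ample}(2) gives a non-separating curve at distance at least $3$ from both disc sets, and hence an arc $\alpha$. We then obtain $\alpha'$ by applying a large power of a point-pushing pseudo-Anosov \cite{Kra}.

For $1\leq i\leq h$, let $X_i$ be the two-holed torus $N(T\cup\alpha)$ if $i$ is odd, and $N(T\cup\alpha')$ if $i$ is even. Let
\[
I=\begin{cases}
\{1,\dots,h\}&\text{if }n=2h,\\
\{1,\dots,(n-1)/2\}&\text{if $n$ is odd},\\
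\{2,\dots,n/2\}&\text{if $n$ is even and }n<2h,
\end{cases}
\]
so that $2|I|-|I\cap\{1,h\}|=n-2$. Set $Z_i=X_i$ for $i\in I$, and $Z_i=X_i-N(c)$ for $i\notin I$. The curve $s$ is non-peripheral in each $Z_i$, and $Z_i$ overlaps $Y$.

By (a), Lemma \ref{lem:discs} applies to $X_1\subset\partial V$. A curve that misses $Z_1$ either misses $X_1$ or is $c$, so it is not a meridian of $V$. Since $Z_1$ contains $s$, the set $\calD(V)$ is bounded in $Z_1$. Likewise $\calD(W)$ is bounded in $Z_h$.

Choose $f_i\in\Gamma$ supported in $Z_i$ and pseudo-Anosov there. Fix any mapping classes $\rho_i$ supported in $Z_i$, and set
\[
\nu_i=\rho_if_i^j,\qquad\psi_i=\nu_1\cdots\nu_i,\qquad\psi=\psi_h .
\]

\begin{prop}\label{prop:haken}
For large $j$, the splitting $(V,\psi W)$ has type $(g,n,h)$.
\end{prop}

The proof takes up this subsection and the next. Let $M=V\cup\psi W$. Apply Lemma \ref{lem:build} to $Z_1,Y,Z_2,\dots,Y,Z_h$, using (b) at the copies of $Y$. It shows that $U_{2i-1}=\psi_i(Z_i)$ and $U_{2i}=\psi_i(Y)$ form a chain $U_1,\dots,U_r$ from $\calD(V)$ to $\calD(\psi W)$.

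No curve misses both $Y$ and $Z_i$ if $i\in I$, and only $c$ does if $i\notin I$. So the distance is at least $n$ by Theorem \ref{thm:lower}(1). For the opposite bound, let $z_{2i}=\psi_i(c)$. Let $z_{2i-1}$ be a component of $\psi_i(\partial X_i)$ if $i\in I$, and let $z_{2i-1}=\psi_{i-1}(c)=\psi_i(c)$ otherwise. After deleting consecutive repetitions, $s,z_1,\dots,z_r,\psi(s)$ is a path of length $n$ between the disc sets.

Since $I$ is an interval, for $i\notin I$ the curve $\psi_i(c)$ equals $c$ or $\psi(c)$. It is therefore primitive in $V$ or in $\psi W$, and Theorem \ref{thm:lower}(2) gives $h(M)\geq h$.

It remains to find a separating incompressible surface of genus $h$. Indeed, $M$ is then hyperbolic by Lemma \ref{lem:hyperbolic}. Its Heegaard genus is $g$, by hyperbolicity if $g=2$, and by Theorem \ref{thm:lower}(3) applied to $U_2$ if $g\geq3$.

\subsection{Constructing the surface}
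Write $M=V\cup(\Sigma\times[2,2h-1])\cup\psi W$. Let $A_1\subset V$ be a regular neighbourhood of the union of $X_1$ and a disc bounded by $m$, with $A_1\cap\partial V=X_1$. Its frontier in $V$ is an annulus. It is a genus $2$ handlebody, and $(A_1)_m$ is a solid torus in which $\partial X_1$ consists of two longitudes. The closure of $V-A_1$ is a copy of $V_m$. Define $A_h\subset\psi W$ in the same way from $\psi(X_h)$ and $\psi(m')$, and set
\[
A=A_1\cup\bigcup_{i=1}^{h-1}\big(\psi_i(T)\times[2i,2i+1]\big)\cup\bigcup_{i=2}^{h-1}\big(\psi_i(X_i)\times[2i-1,2i]\big)\cup A_h .
\]
Note that $\psi_i(T)$ lies in the interior of both $\psi_i(X_i)$ and $\psi_{i+1}(X_{i+1})$. So $S=\partial A$ consists of annuli and of one pair of pants at each of the levels $2,\dots,2h-1$. It is connected and separating, and it has genus $h$. Let $B$ be the closure of $M-A$.

A \emph{block} is a handlebody together with a marked subsurface $G_*$ of its boundary, such that $\partial G_*$ is essential and meets every meridian at least three times.

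\begin{lemma}\label{lem:gluing}
A manifold obtained by gluing blocks along the components of their marked subsurfaces, in pairs, has incompressible boundary.
\end{lemma}

\begin{proof}
Let $D$ be a compression disc whose intersection with the union $G_*$ of the gluing surfaces has the fewest components. Suppose that the intersection is non-empty. An innermost circle of it, or an outermost arc if there are no circles, cuts off a subdisc of $D$ in a block. The boundary of the subdisc meets $\partial G_*$ at most twice, so it is inessential in the boundary of the block. As $\partial G_*$ is essential, the circle or arc is inessential in $G_*$. Surgery along an innermost or outermost disc of $G_*$ then yields a compression disc with fewer intersections. So $D$ lies in one block and avoids $G_*$. Then $\partial D$ bounds a disc in the boundary of that block, and this disc avoids $G_*$, a contradiction.
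\end{proof}

\begin{lemma}
For large $j$, the surface $S$ is incompressible.
\end{lemma}

\begin{proof}
Cut $A$ along the surfaces $\psi_i(T)$, and cut $B$ along the surfaces $\psi_i(\Sigma-X_i)$. We show that all the resulting pieces are blocks.

\emph{The ends of $B$.} One is $V_m$, marked by the complement of an annulus around the closure of $\alpha$. It is a block by (a), and so is the other.

\emph{The ends of $A$.} One is $A_1$, marked by $\nu_1(T)$. Lemma \ref{lem:discs} applies to $X_1\subset\partial A_1$. Since $c$ is not a meridian and $s\subset Z_1$ is, $\calD(A_1)$ is bounded in $Z_1$. For large $j$, every meridian $d$ of $A_1$ thus has $d_{Z_1}(d,\nu_1(s))>C$, and we conclude by \eqref{eq:three}. The other end is symmetric, with $\nu_h^{-1}$ in place of $\nu_1$.

\emph{The middle pieces.} These have the form $H=G\times[0,1]$, marked by $G_0\times\{0\}$ and $G_1\times\{1\}$, where $(G,G_0,G_1)$ is
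\[
(X_i,\,T,\,\nu_i(T))\qquad\text{or}\qquad(Y,\,\Sigma-X_i,\,\Sigma-X_{i+1}).
\]
Let $Z=Z_i$ in the first case and $Z=Y$ in the second. Then $d_Z(\partial G_0,\partial G_1)\geq K$. Moreover, each $G_t$ is isotopic to $G$ cut along a non-separating arc $e_t$, which is an essential arc of $Z$.

Suppose that a meridian $d$ of $H$ meets the boundary of the marking at most twice. It meets each $\partial G_t\times\{t\}$ an even number of times, so by symmetry we may assume that it avoids $\partial G_1\times\{1\}$. Since $G_1\times\{1\}$ is $\pi_1$--injective in $H$, the curve $d$ lies in its complement $R$. Lemma \ref{lem:discs} applies to $R$ and the meridian $\mu=\partial(e_1\times[0,1])$, because $H_\mu=G_1\times[0,1]$. So $d$ equals $\mu$ or bounds a one-holed torus containing $\mu$.

It follows that $d$ cuts $Z\times\{0\}$. Otherwise $Z\times\{0\}$, which $\mu$ cuts, would lie in the one-holed torus. But the fundamental group of the torus has cyclic image in $\pi_1H$, while that of $Z\times\{0\}$ injects.

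Projecting to $Z\times\{0\}$, we get $d_Z(d,\partial G_1)\leq2$, since both are disjoint from $e_1$. Also $d_Z(d,\partial G_0)\leq C$ by \eqref{eq:three}. This contradicts $K>C+2$.
\end{proof}

This completes the proof of Proposition \ref{prop:haken}.

\subsection{Distance one}
Here we use known results on amalgamations, in the spirit of \cite{QZG}.

\begin{prop}\label{prop:one}
If $2\leq h\leq g-2$, then $(V,\psi W)$ has type $(g,1,h)$ for some $\psi\in\Gamma$.
\end{prop}

\begin{proof}
Choose a meridian $s'\subset Y$ of $V$ that bounds a subsurface $T'\subset Y$ of genus $g-h-1$. Let $X=\Sigma-T'$, which has genus $h+1$. A disc bounded by $s'$ splits $V$ into handlebodies $V_X,V_{T'}$, and a disc bounded by $s$ splits $W$ into $W_T,W_Y$. Let $\nu,\nu'\in\Gamma$ be supported in $X,Y$ respectively. The splitting $(\nu V,\nu'W)$ is equivalent to $(V,\nu^{-1}\nu'W)$. It has distance at most $1$, because $s'$ and $s$ are disjoint.

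The two discs and $X\cap Y$ form a closed surface $S$ of genus $h$, which cuts $M=\nu V\cup\nu'W$ into
\[
M_1=\nu V_X\cup_T W_T\qquad\text{and}\qquad M_2=V_{T'}\cup_{T'}\nu'W_Y .
\]
These have Heegaard surfaces $\widehat X$ and $\widehat Y$. On one side is the handlebody $\nu V_X$ or $\nu'W_Y$. On the other is a fixed compression body, whose disc set is contained in that of a handlebody. By Lemma \ref{lem:ample}(2) we can make both distances larger than $2g$. Then the $M_i$ are irreducible with incompressible boundary \cite{CG}, so $M$ is irreducible and $S$ is incompressible.

An incompressible surface of genus less than $h$, isotoped to meet $S$ minimally, would give an essential surface $Q$ in some $M_i$ with $2-\chi(Q)<2h$. But the distance of a splitting of $M_i$ is at most $2-\chi(Q)$ \cite[Theorem 3.1]{SchProx}. So $h(M)=h$.

By \cite{YL}, which sharpens \cite{KQ}, the amalgamation of two splittings along an essential surface has minimal genus if the distance of each exceeds twice the Heegaard genus of its manifold. So $M$ has Heegaard genus $(h+1)+(g-1)-h=g$. Hence our splitting has positive distance, and $M$ is hyperbolic by Lemma \ref{lem:hyperbolic}.
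\end{proof}

\section{Construction of non-Haken manifolds}

\subsection{The standard splitting and the Casson invariant}\label{subsec:standard}
Let $F$ be a disc in the plane with $g$ holes, with outer boundary $a_0$ and inner boundaries $a_1,\dots,a_g$. Let $V=F\times[0,1]\subset S^3$, and let $W_0$ be the complementary handlebody. We identify $F$ with $F\times\{1\}\subset\Sigma$. Then $\pi_1F\to\pi_1V$ is an isomorphism, and every curve in $F$ is a meridian of $W_0$.

Disjoint arcs from $a_1,\dots,a_g$ to $a_0$ give product discs in $V$, with boundaries $b_1,\dots,b_g$. The one-holed tori $T_i=N(a_i\cup b_i)$ are disjoint. With suitable orientations, the Seifert form $\theta$ of $\Sigma\subset S^3$ has $\theta(a_i,b_i)=1$, and it vanishes on all other ordered pairs from the basis $a_1,b_1,\dots,a_g,b_g$.

Let $\calK$ be the group generated by twists around separating curves. For $\kappa\in\calK$ the manifold $V\cup\kappa W_0$ is a homology sphere, and its Casson invariant $J(\kappa)$ defines a homomorphism $J:\calK\to\Z$ \cite{Morita}. In particular $J$ vanishes on the ample subgroup $[\calK,\calK]$. If $y$ bounds a one-holed torus with homology basis $u,v$, then Casson's surgery formula gives
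\begin{equation}\label{eq:casson}
J(\tau_y)=\epsilon\big(\theta(u,u)\theta(v,v)-\theta(u,v)\theta(v,u)\big),
\end{equation}
where $\epsilon=\pm1$ depends only on conventions.

\subsection{Forcing a fixed point}
Groups act on simplicial trees without inversions. An element or subgroup is \emph{elliptic} if it fixes a vertex. We use two facts from \cite[\S I.6.5]{Serre}. If $a$, $b$ and $ab$ are elliptic, then so is $\langle a,b\rangle$. Three pairwise intersecting subtrees have a common point.

\begin{defn}
A sequence $x_1,\dots,x_p$ of possibly peripheral curves in a surface $F$ is \emph{blocking} if the following holds for all $e\in\Z^p$ and every action of $\pi_1F$ on a tree. If the curves
\[
x_i'=\tau_{x_1}^{e_1}\cdots\tau_{x_{i-1}}^{e_{i-1}}(x_i),\qquad 1\leq i\leq p,
\]
are all elliptic, then $\pi_1F$ is elliptic.
\end{defn}

\begin{lemma}\label{lem:blocking}
Every disc $F$ with $q\geq2$ holes has a blocking sequence.
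\end{lemma}

\begin{proof}
Let $\gamma_1,\dots,\gamma_q$ be standard generators of $\pi_1F$ going around the holes. If $q=2$, take the three boundary curves. If $q\geq3$, consider the subsurfaces $F',F''$ with
\[
\pi_1F'=\langle\gamma_1,\dots,\gamma_{q-2},\gamma_{q-1}\rangle,\qquad
\pi_1F''=\langle\gamma_1,\dots,\gamma_{q-2},\gamma_{q-1}\gamma_q\rangle .
\]
Each is a disc with $q-1$ holes. By induction, take a blocking sequence for $F'$, followed by $\gamma_q$, followed by a blocking sequence for $F''$.

Consider exponents and an action for which all the $x_i'$ are elliptic. Then $\pi_1F'$ and $\gamma_q$ are elliptic. Let $\sigma$ be the product of the twists in the first two parts of the sequence, and precompose the action with the automorphism induced by $\sigma$. Since $\sigma$ preserves $F'$ and $\gamma_q$, both $\pi_1F'$ and $\gamma_q$ are elliptic for the new action. So is $\pi_1F''$, by the choice of the third part.

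Now $\gamma_{q-1}$, $\gamma_q$ and their product are elliptic, so they fix a common vertex. Hence the fixed trees of $\langle\gamma_1,\dots,\gamma_{q-2}\rangle$, of $\gamma_{q-1}$ and of $\gamma_{q-1}\gamma_q$ intersect pairwise. A common point is fixed by all of $\pi_1F$, for the new action and therefore for the original one.
\end{proof}

\subsection{Boundary slopes}
We need Hatcher's theorem \cite{Hatcher} in the following form.

\begin{lemma}\label{lem:hatcher}
Let $E$ be a compact oriented $3$--manifold bounded by tori. There are finitely many subspaces $\Lambda\subset H_1(\partial E;\mathbb Q)$, isotropic for the intersection form, with the following property. If the Dehn filling of $E$ along slopes $\gamma_i$ is Haken, then either it has an incompressible surface disjoint from the cores of the filling tori, or some $\Lambda$ contains a non-zero combination of the $\gamma_i$.
\end{lemma}

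\begin{proof}
Suppose first that $E$ is irreducible. It is shown in \cite{Hatcher} that the incompressible, $\partial$--incompressible surfaces in $E$ fall into finitely many families, one for each Floyd--Oertel branched surface, with this property: their boundaries can be oriented, coherently on each torus, so that any two in one family have total intersection number zero. Let the $\Lambda$ be the spans of the boundary classes in each family. An incompressible surface in a Haken filling, isotoped to meet the cores minimally, either avoids them or meets $E$ in such a surface, with non-empty boundary along the $\gamma_i$.

In general, use the subspaces coming from all the irreducible summands of $E$. In a Haken filling, all prime summands but one become $S^3$, and we apply the above to the remaining one.
\end{proof}

\subsection{Choosing the gluing map}

\begin{prop}\label{prop:small}
Let $g,n\geq2$ with $(g,n)\neq(2,2)$. There is $\kappa$ such that $(V,\kappa W_0)$ has type $(g,n,\infty)$. It can be chosen in any given ample subgroup. Alternatively, it can be chosen in $\calK$ with any given value $J(\kappa)=k$.
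\end{prop}

\begin{proof}
We treat the second alternative, with $\Gamma=[\calK,\calK]$, and deal with the first at the end.

\emph{The domains.} If $g=2$, let $\nu_*=1$. If $g\geq3$, use Lemma \ref{lem:ample}(2) to choose $\nu_*\in\Gamma$ supported in $\Sigma-T_1$ such that each of $b_2$ and $\partial T_3$ meets every meridian of $(\nu_*W_0)_{a_1}$. Set $W=\nu_*W_0$. By Lemma \ref{lem:discs} with $m=a_1$, the set $\calD(W)$ is bounded in $\Sigma-N(b_2)$, and also in $\Sigma-T_3$ if $g\geq3$.

Let $Z_1=N(F\cup b_2)$. The handlebody $V_{b_2}$ is a product over a planar surface with boundary $\partial Z_1$, so all its meridians meet $\partial Z_1$. By Lemma \ref{lem:discs}, $\calD(V)$ is bounded in $Z_1$.

If $n=2$, let $r=2$ and $Z_2=\Sigma-T_3$. If $n\geq3$, let $r=n-1$ and let $c_1,\dots,c_r$ be the sequence
\[
a_1,b_2,a_1,b_2,\dots,a_1,b_2\qquad\text{or}\qquad a_1,b',b_2,a_1,b_2,\dots,a_1,b_2
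\]
according as $r$ is even or odd, where $b'$ is a band sum of $a_1$ and $b_2$. Then set $Z_i=\Sigma-N(c_i)$ for $2\leq i\leq r$. The curve $c_2$ meets $a_2$, so it cuts $Z_1$. In all cases consecutive $Z_i$ overlap, and for $n\geq3$ no curve misses two consecutive ones. Choose $f_i\in\Gamma$ for each $Z_i$ as in Lemma \ref{lem:ample}(1).

\emph{The twists.} Take a blocking sequence for $F$, and append $a_1$, $a_2$ and a curve that surrounds exactly these two holes. The resulting sequence $x_1,\dots,x_p$ is still blocking. For $e\in\Z^p$ let $\sigma=\tau_{x_1}^{e_1}\cdots\tau_{x_p}^{e_p}$. These maps are supported in $Z_1$ and fix the vertex $a_2$ of $\AC(Z_1)$, so they form a bounded family. Also $\sigma W_0=W_0$.

Joining $T_1$ to $b_2$ by an arc gives a two-holed torus in $Z_r$ with one boundary component parallel to $b_2$. In it, choose curves $y_1,y_2$ that bound one-holed tori with homology bases
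\[
(a_1+b_2,\ b_1)\qquad\text{and}\qquad(a_1+b_2,\ b_1+b_2).
\]
The maps $\rho=\tau_{y_1}^{l_1}\tau_{y_2}^{l_2}$, for $l\in\Z^2$, form a bounded family, since $d_{Z_r}(y_1,\rho(y_2))=d_{Z_r}(y_1,y_2)$. Set
\[
\psi=(\sigma f_1^j)\,f_2^j\cdots f_{r-1}^j\,(\rho f_r^j),\qquad M(e,l)=V\cup\psi W .
\]
Fix $j$ so that Lemma \ref{lem:build} gives a chain for all $e$ and $l$. We use the notation $\psi_i$ of that lemma.

By Theorem \ref{thm:lower}(1), $(V,\psi W)$ has distance at least $n$. A path of length $n$ between the disc sets is $b_1,a_3,\psi(a_1)$ if $n=2$, and $b_2,\psi_1(c_1),\dots,\psi_r(c_r),\psi(a_1)$ if $n\geq3$. Since $Z_r$ has genus $g-1$ and $(g,n)\neq(2,2)$, Theorem \ref{thm:lower}(3) and Lemma \ref{lem:hyperbolic} show that the splitting has type $(g,n,\infty)$ whenever $M(e,l)$ is not Haken.

\emph{The Casson invariant.} We have $\psi W=\kappa W_0$ for $\kappa=\psi\nu_*\sigma^{-1}$, and $\kappa$ is congruent to $\sigma\rho\sigma^{-1}$ modulo $\Gamma$. So $\kappa\in\calK$ and $J(\kappa)=l_1J(\tau_{\sigma y_1})+l_2J(\tau_{\sigma y_2})$.

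In homology, $\sigma$ fixes each $a_i$ and sends $b_i$ to $b_i+\sum_tB_{it}a_t$, where $B$ is symmetric and linear in $e$. Because of the three appended curves, $e\mapsto(B_{11},B_{12},B_{22})$ maps $\Z^p$ onto $\Z^3$. We have $\theta(\sigma b_i,\sigma b_t)=B_{it}$, and $\sigma$ preserves the other values of $\theta$ on the basis. So \eqref{eq:casson} gives $J(\kappa)=\epsilon(l_1q_1+l_2q_2)$, where
\[
q_1=B_{11}B_{22}-B_{12}(B_{12}+1),\qquad q_2=q_1-B_{22}.
\]
Call $e$ \emph{good} if
\[
B_{11}\equiv0\ (\mathrm{mod}\ 4),\quad B_{12}\equiv1\ (\mathrm{mod}\ 4),\quad B_{22}\equiv1\ (\mathrm{mod}\ B_{12}(B_{12}+1)).
\]
Each of $B_{11},B_{12},B_{22}$ in turn can be chosen in infinitely many ways, so the good $e$ are Zariski dense in $\mathbb C^p$. For good $e$, we have $q_1\equiv2\pmod4$, $q_2$ is odd, and $\gcd(q_1,q_2)=1$.

\emph{Excluding surfaces.} Twisting around a curve in a level surface amounts to Dehn surgery on it. So the $M(e,l)$ are Dehn fillings of one manifold $E$, in which $x_1,\dots,x_p,y_1,y_2$ have been drilled out at successive levels. For suitable bases with $\mu_i\cdot\lambda_i=1$, the slopes are $\gamma_i=\mu_i+e_i\lambda_i$ for $i\leq p$, and $\gamma_{p+i}=\mu_{p+i}+l_i\lambda_{p+i}$ for $i=1,2$. For $i\leq p$, the $i$--th core is isotopic to $x_i'\subset F\subset\partial V$.

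No incompressible surface in $M(e,l)$ avoids all the cores. Otherwise all the $x_i'$ would be elliptic in its Bass--Serre tree, and hence so would $\pi_1F$. But $\pi_1F$ surjects onto $\pi_1M(e,l)$, which has no global fixed point in that tree. Therefore, if $M(e,l)$ is Haken, one of the subspaces $\Lambda$ of Lemma \ref{lem:hatcher} contains a non-zero vector $\sum w_i\gamma_i$.

Let $\Omega$ be the set of $e\in\mathbb C^p$ for which some $\Lambda\otimes\mathbb C$ contains a non-zero combination $v$ of $\gamma_1,\dots,\gamma_p$ alone. This is an algebraic set. It does not contain $(\sqrt{-1},\dots,\sqrt{-1})$, since there $v\cdot\bar v=-2\sqrt{-1}\sum|w_i|^2\neq0$, while $\Lambda\otimes\mathbb C$ is isotropic and closed under conjugation. So we can fix a good $e\notin\Omega$.

There are infinitely many $l\in\Z^2$ with $l_1q_1+l_2q_2=\epsilon k$. Each one with $M(e,l)$ Haken gives a vector in some $\Lambda$ with $(w_{p+1},w_{p+2})\neq0$. Suppose that two distinct solutions $l,l'$ give vectors in the same $\Lambda$, with coefficients $w,w'$. Their intersection number is zero, and the first $p$ tori do not contribute to it. As $l-l'$ is a non-zero multiple of $(q_2,-q_1)$, we get
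\[
q_2\,w_{p+1}w'_{p+1}-q_1\,w_{p+2}w'_{p+2}=0 .
\]
This bilinear form on $\mathbb Q^2$ has no isotropic vector, because $q_1q_2\equiv2\pmod4$ is not a square. So it admits at most two pairwise orthogonal non-zero vectors, and each $\Lambda$ accounts for at most two solutions. Hence $M(e,l)$ is non-Haken for all but finitely many solutions $l$, as required.

For an arbitrary ample $\Gamma$, take $\rho=1$ and do not drill out $y_1,y_2$. Then $\kappa\in\Gamma$, and any $e\in\Z^p-\Omega$ gives a non-Haken manifold.
\end{proof}

\subsection{Genus two and distance two}

\begin{lemma}\label{lem:twobridge}
For every $k$, some homology sphere with Casson invariant $k$ has a splitting of type $(2,2,\infty)$.
\end{lemma}

\begin{proof}
Choose integers $u,v$ with $|u|,|v|\geq2$ and $u+v+1=k$. A linear plumbing of four bands with $1,u,v,1$ full twists is bounded by a $2$--bridge knot with Conway polynomial $1+kz^2+uvz^4$. This is neither a torus knot nor a twist knot. Let $M$ be its $+1$ surgery, which has Casson invariant $k$. By the classification of exceptional surgeries on $2$--bridge knots \cite{BW}, $M$ is hyperbolic. It is not Haken, because $2$--bridge knot exteriors contain no closed essential surface and their boundary slopes are even integers \cite{HT}.

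The knot is in $1$--bridge position with respect to a Heegaard torus of $S^3$. Tubing the torus along one bridge gives a genus $2$ splitting of $M$. The curve around the tube is disjoint from a meridian on each side, so the distance is at most $2$. It equals $2$ by Lemma \ref{lem:necessary}.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:ample}}

Theorem \ref{thm:ample} follows from Proposition \ref{prop:haken} with all $\rho_i=1$, together with Propositions \ref{prop:one} and \ref{prop:small}.

In Theorem \ref{thm:main}, admissibility is necessary by Lemma \ref{lem:necessary}. Conversely, let $(g,n,h)$ be admissible. If $h=\infty$, use Proposition \ref{prop:small} or Lemma \ref{lem:twobridge}. Let now $h<\infty$, and use the notation of Subsection \ref{subsec:standard}. By \eqref{eq:casson}, if $y$ bounds a one-holed torus with homology basis
\begin{equation}\label{eq:basis}
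(a_1+b_1,\ b_1+pa_2+qb_2),
\end{equation}
then $J(\tau_y)=\epsilon pq$.

If $g\geq3$, choose such a $y$ disjoint from $T_g$, with $p=q=1$. The splitting $(V,\tau_y^{\epsilon k}W_0)$ is stabilised. Applying Theorem \ref{thm:ample} to it with $\Gamma=[\calK,\calK]$ gives a homology sphere with Casson invariant $k$ and a splitting of type $(g,n,h)$.

If $g=2$, then $n\geq2$. We apply Subsection \ref{subsec:chain} to $(V,W_0)$, with $T=T_1$, $[c]=a_1+b_1$ and $\Gamma=[\calK,\calK]$. Arcs in $Y$ correspond to primitive classes $pa_2+qb_2$, and condition (a) says that $|p|,|q|\geq2$. Let $\alpha$ correspond to $(2,3)$. Let $\alpha'$ correspond to the image $(p,q)$ of $(1,1)$ under a large power of a hyperbolic matrix in $SL_2(\Z)$ congruent to the identity modulo $6$. Then (a) and (b) hold, and $pq$ is coprime to $6$.

For $i=1,2$, the surface $X_i$ contains a one-holed torus that contains $c$ and has the basis \eqref{eq:basis} for the corresponding pair. Its boundary $y_i$ lies in $Z_i$. Choose integers $l_1,l_2$ with $6l_1+pql_2=\epsilon k$. Set $\rho_i=\tau_{y_i}^{l_i}$ for $i=1,2$, and $\rho_i=1$ for $i>2$. The map $\psi$ of Proposition \ref{prop:haken} then lies in $\calK$ and has $J(\psi)=k$, and $(V,\psi W_0)$ has type $(2,n,h)$. \qed

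\end{document}
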